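\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\bs}{\boldsymbol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf \large A Short Proof of the Separation of Variables \\
for a Generalized Kovalevskaya Top}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3mm}

The Kovalevskaya top [1] remains integrable when a second constant field is
added [2, 3]. Kharlamov [4] found a four-dimensional invariant set of this
system, and Kharlamov and Savushkin [5, Theorem~3] separated the variables
on it. Their proof, given in more detail in [6--8], expresses the angular
velocity in radicals and then analyzes an irrational equation of the
integral manifold. This note proves the same theorem without that
elimination. On the invariant set, three differences of squares have a
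common factor, and taking their absolute values gives all the algebraic
relations needed. We quote only the conservation of the functions $H,K,G$
below and the classical inversion of an elliptic integral.

Let ${\bf I}={\rm diag}\,\{2,2,1\}$ be the inertia tensor in the principal
axes ${\bf e}_1,{\bf e}_2,{\bf e}_3$. The top moves according to
$$
{\bf I}\dot{\bs\omega}={\bf I}\bs\omega\times\bs\omega
+{\bf e}_1\times\bs\alpha+{\bf e}_2\times\bs\beta,\qquad
\dot{\bs\alpha}=\bs\alpha\times\bs\omega,\qquad
\dot{\bs\beta}=\bs\beta\times\bs\omega. \eqno(1)
$$
As in [5], the phase space is given by $\bs\alpha^2=a^2$, $\bs\beta^2=b^2$,
$\bs\alpha\cdot\bs\beta=0$ with $a>b$, and we put $p^2=a^2+b^2$,
$r^2=a^2-b^2$. Write $\omega_\alpha,\omega_\beta,\omega_\gamma$ for the
scalar products of ${\bf I}\bs\omega$ with $\bs\alpha$, $\bs\beta$, and
$\bs\gamma=\bs\alpha\times\bs\beta$. System (1) conserves [2, 3]
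$$
\begin{aligned}
H&=\omega_1^2+\omega_2^2+\tfrac12\omega_3^2-(\alpha_1+\beta_2),\\
K&=(\omega_1^2-\omega_2^2+\alpha_1-\beta_2)^2
   +(2\omega_1\omega_2+\alpha_2+\beta_1)^2,\\
G&=\tfrac14(\omega_\alpha^2+\omega_\beta^2)+\tfrac12\omega_3\omega_\gamma
   -b^2\alpha_1-a^2\beta_2,
\end{aligned}
$$
and therefore also
$$
M=(2G-p^2H)/r^4,\qquad F=r^8M^2-r^4K,\qquad L=\sqrt{2p^2M^2+2HM+1}.
$$
The invariant sets to be studied are
$$
N=\{F=0,\ dF=0\},\qquad J_{m,\ell}=N\cap\{M=m,\ L=\ell\}.
$$

Put ${\bf v}=\bs\alpha+i\bs\beta$ and
$$
X=v_1+iv_2,\qquad Y=v_1-iv_2,\qquad Z=v_3,\qquad w=\omega_1+i\omega_2.
$$
These are the variables $x_1,y_2,z_1,w_1$ of [5]. The constraints
${\bf v}\cdot{\bf v}=r^2$ and ${\bf v}\cdot\bar{\bf v}=p^2$ read
$$
XY+Z^2=r^2,\qquad |X|^2+|Y|^2+2|Z|^2=2p^2, \eqno(2)
$$
and (1) implies
$$
\dot X=i(Zw-X\omega_3),\qquad 2\dot Z=i(X\bar w-Yw),\qquad
2\dot w=-i(w\omega_3+Z). \eqno(3)
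$$
Moreover, $H=|w|^2+\frac12\omega_3^2-\Re Y$ and $K=|w^2+X|^2$. Where
$X\ne0$, let $x$ be either of the two real values of $\sqrt{X\bar X}$, and
set
$$
u=X\bar w/x,\qquad\text{so that}\qquad w=X\bar u/x,\quad |u|=|w|.
$$

\vspace{2mm}
{\bf Theorem 1.} {\it At every point of $N$ with $X\ne0$,}
$$
x\omega_3=u\bar Z+\bar uZ,\qquad u^2+X=r^2M. \eqno(4)
$$

{\bf Proof.} Put $\zeta=Z\bar u$, $A=x\omega_3-2\Re\zeta$, and $U=u^2+X$.
Since $w^2+X=(X/x)^2\,\bar U$, we have $K=|U|^2$. The terms of $G$ are
given by
$$
\begin{gathered}
\omega_\alpha+i\omega_\beta=X\bar w+Yw+Z\omega_3,\qquad
2(b^2\alpha_1+a^2\beta_2)=p^2\Re Y-r^2\Re X,\\
\omega_\gamma=2\Re[(\gamma_1-i\gamma_2)w]+\gamma_3\omega_3
=\Re[(\bar XZ-Y\bar Z)w]+\tfrac14(|Y|^2-|X|^2)\,\omega_3.
\end{gathered}
$$
Collecting the powers of $\omega_3$ in $2G-p^2H$, we get
$$
\begin{aligned}
r^4M={}&\bigl[\tfrac12|Z|^2+\tfrac14(|Y|^2-|X|^2)-\tfrac12p^2\bigr]\omega_3^2
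+2\omega_3\Re(\bar XZw)\\
&+\bigl[\tfrac12(|X|^2+|Y|^2)-p^2\bigr]|w|^2+\Re(\bar XYw^2)+r^2\Re X.
\end{aligned}
$$
By (2), the square brackets equal $-x^2/2$ and $-|Z|^2$, and
$\bar XYw^2=XY\bar u^2=r^2\bar u^2-\zeta^2$. As $\bar XZw=x\zeta$ and
$|\zeta|^2+\Re(\zeta^2)=2(\Re\zeta)^2$, this becomes
$$
r^4M=r^2\Re U-\tfrac12A^2. \eqno(5)
$$
The function $U$ does not depend on $\omega_3$. Hence the conditions $F=0$
and $\partial F/\partial\omega_3=0$ say that
$$
|U|=r^2|M|,\qquad MA=0.
$$
If $M\ne0$, then $A=0$. If $M=0$, then $U=0$, and again $A=0$ by (5). Now
(5) gives $\Re U=r^2M$, which together with $|U|=r^2|M|$ forces $U=r^2M$.
\hfill$\square$

\vspace{2mm}

From now on, the upper sign refers to $s_1$ and the lower sign to $s_2$.

\vspace{2mm}
{\bf Theorem 2.} {\it At a point of $N$ with $X\ne0$ and $M=m$, the
quantities
$$
s_{1,2}=\frac{x^2+|Z|^2\pm r^2}{2x},\qquad
\lambda=mx+\frac{|w|^2+m|Z|^2}{x} \eqno(6)
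$$
satisfy $\lambda^2=L^2$ and}
$$
4s_{1,2}^2-2(p^2\pm r^2)=\frac{r^2}{x^2}(Z\pm\bar Z)^2,\qquad
(\lambda-2ms_{1,2})^2-1=\frac{mr^2}{x^2}(u\mp\bar u)^2. \eqno(7)
$$

{\bf Proof.} By (2) and (4),
$$
Z^2-r^2=-XY,\qquad u^2-mr^2=-X,\qquad u^2-mZ^2=-X(1-mY),
$$
the third equality being a linear combination of the first two. For complex
$f,g$ and real $c$ we have Brahmagupta's identity
$$
(|f|^2\pm c|g|^2)^2=|f^2-cg^2|^2+c\,(f\bar g\pm\bar fg)^2; \eqno(8)
$$
both sides equal $|f|^4\pm2c|fg|^2+c^2|g|^4$. Apply it to the three
differences of squares, using the first relation (4) in the last case:
$$
\begin{aligned}
(|Z|^2\pm r^2)^2&=x^2|Y|^2+r^2(Z\pm\bar Z)^2,\\
(|w|^2\mp mr^2)^2&=x^2+mr^2(u\mp\bar u)^2,\\
(|w|^2+m|Z|^2)^2&=x^2|1-mY|^2+mx^2\omega_3^2.
\end{aligned}
$$
The middle line is the second relation (7), because
$\lambda-2ms_{1,2}=(|w|^2\mp mr^2)/x$. Squaring (6) and inserting the other
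two lines gives
$$
\begin{aligned}
4s_{1,2}^2&=(x^2+|Y|^2+2|Z|^2)\pm2r^2+r^2(Z\pm\bar Z)^2/x^2,\\
\lambda^2&=m^2(x^2+|Y|^2+2|Z|^2)+m(2|w|^2+\omega_3^2-2\Re Y)+1.
\end{aligned}
$$
By (2), these are the first relation (7) and
$\lambda^2=2p^2m^2+2Hm+1$. \hfill$\square$

\vspace{2mm}

We can now prove the theorem of [5].

\vspace{2mm}
{\bf Theorem 3.} {\it Let $\Phi(s)=4ms^2-4\ell s+(\ell^2-1)/m$, where
$m\ne0$. Along every motion in $J_{m,\ell}$, the variables $s_1,s_2$ are
defined for all $t$ outside a discrete set. For a suitable branch of
$x=\sqrt{X\bar X}$, they satisfy
$$
\frac{ds_1}{dt}=\frac12\sqrt{(a^2-s_1^2)\Phi(s_1)},\qquad
\frac{ds_2}{dt}=\frac12\sqrt{(b^2-s_2^2)\Phi(s_2)}, \eqno(9)
$$
the radicals being two-valued as usual. These equations are integrated in
elliptic functions, which become elementary in degenerate cases.}

\vspace{2mm}
{\bf Proof.} Suppose that $X(t)\equiv0$. Then $Z^2=r^2\ne0$ by (2), the
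first equation (3) gives $w\equiv0$, and the third gives $Z\equiv0$, a
contradiction. So the nonnegative analytic function $|X(t)|^2$ has only
isolated zeros, all of even order, and it has a real analytic square root
$x(t)$. By Theorem~2, the analytic functions
$x\lambda=|w|^2+m(x^2+|Z|^2)$ and $x\ell$ have equal squares. Hence
$\lambda\equiv\ell$ or $\lambda\equiv-\ell$, and replacing $x$ by $-x$ if
necessary, we have $\lambda\equiv\ell$. Since $m\Phi(s)=(\ell-2ms)^2-1$, the
second relation (7) becomes
$$
\Phi(s_{1,2})=\frac{r^2}{x^2}(u\mp\bar u)^2. \eqno(10)
$$

Equations (2) and (3) give $\dot x=-\Im(Z\bar u)$ and
$2x\dot Z=i[x^2u+(Z^2-r^2)\bar u]$, whence
$$
x\,\frac{d}{dt}|Z|^2=\Re(2x\bar Z\dot Z)=(|Z|^2-x^2)\,\dot x-r^2\Im(Zu).
$$
Differentiating (6), we find
$$
2x^2\dot s_{1,2}=(x^2-|Z|^2\mp r^2)\,\dot x+x\,\frac{d}{dt}|Z|^2
=-r^2\Im[Z(u\mp\bar u)],
$$
that is,
$$
4\dot s_{1,2}=i\cdot\frac rx(Z\pm\bar Z)\cdot\frac rx(u\mp\bar u). \eqno(11)
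$$
Square this equality and use (7) and (10). Since $p^2+r^2=2a^2$ and
$p^2-r^2=2b^2$, the result is (9).

Each equation (9) has the form $\dot s^2=P(s)$ with a quartic $P$. If the
roots of $P$ are simple and $e$ is one of them, the nonconstant solutions
are
$$
s=e+\frac{6P'(e)}{24\wp(t-t_0)-P''(e)},\qquad t_0\in\mathbb C,
$$
where $\wp$ is the Weierstrass function with the invariants of $P$
[9, \S\,20.6]. If $P$ has a multiple root, the integral
$\int ds/\sqrt{P(s)}$ is elementary. \hfill$\square$

\vspace{2mm}

The branch of $x$ chosen in the proof is the one implicit in equation (6)
of [5]. For $m>0$ it is $x=|X|$, but in general the sign must be left free.
Indeed, (5) gives $F=\frac14A^4-r^2A^2\Re U-r^4(\Im U)^2$, so every point
with $A=\Im U=0$ lies in $N$. For $b>0$, one such point is $\bs\omega=0$,
$\bs\alpha=a{\bf e}_3$, $\bs\beta=b{\bf e}_2$. There $m=-b/r^2$ and
$\ell=p^2/r^2$, the roots of $\Phi$ are $-a^2/b$ and $-b$, and
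$s_1=a^2/x$, $\dot s_1=0$. Thus (9) holds there for $x=-b$ and fails for
$x=b$.

The motion itself is recovered from the same relations. By (6), (7),
and (10),
$$
x=\frac{r^2}{s_1-s_2},\quad
Z=\frac xr\Bigl(\sqrt{s_1^2-a^2}+\sqrt{s_2^2-b^2}\Bigr),\quad
u=\frac{x}{2r}\Bigl(\sqrt{\Phi(s_1)}+\sqrt{\Phi(s_2)}\Bigr)
$$
with appropriate signs of the radicals. Then (2) and (4) give
$$
X=mr^2-u^2,\qquad Y=\frac{r^2-Z^2}{X},\qquad w=\frac{X\bar u}{x},\qquad
\omega_3=\frac{u\bar Z+\bar uZ}{x}.
$$
This is a compact form of the expressions for the phase variables in [5].

The closest earlier argument is that of [7]. Relations (4) go back to [4].
The variable $u$ (called $R_1$ there), the function $\lambda$, the equality
$\lambda^2=L^2$, and formulas (5), (7), and (11) all occur in [7] in
equivalent forms. What is new here is the way they are proved. In [7], the
set $N$ is found by factoring $F$ in radicals and examining functional
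independence; here one partial derivative suffices. The conservation of
$\lambda$ is obtained there from Poisson brackets, and motions with
$X\equiv0$ are excluded by taking derivatives up to the fourth order.
Neither computation is needed here. Finally, the three assertions of
Theorem~2 have separate sources in [7]: a calculation that is not displayed,
an elimination in the geometric constraints, and the irrational equation of
the integral manifold. Here all three follow from identity (8).

\vspace{3mm}
R E F E R E N C E S
\vspace{2mm}

1.~\textit{S.\,Kowalevski}, Acta Math. {\bf 12}, 177--232 (1889).

2.~\textit{O.\,I.\,Bogoyavlensky}, Commun. Math. Phys. {\bf 95}, 307--315
(1984).

3.~\textit{A.\,I.\,Bobenko, A.\,G.\,Reyman, and
M.\,A.\,Semenov-Tian-Shansky}, Commun. Math. Phys. {\bf 122}, 321--354
(1989).

4.~\textit{M.\,P.\,Kharlamov}, Mekh. Tverd. Tela, No. 32, 32--38 (2002).

5.~\textit{M.\,P.\,Kharlamov and A.\,Yu.\,Savushkin}, Dokl. Math.
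{\bf 71} (2), 298--299 (2005); arXiv:1401.4238.

6.~\textit{M.\,P.\,Kharlamov and A.\,Yu.\,Savushkin}, Mech. Res. Commun.
{\bf 32}, 547--552 (2005); arXiv:0803.0857.

7.~\textit{M.\,P.\,Kharlamov and A.\,Yu.\,Savushkin}, Ukr. Math. Bull.
{\bf 1} (2004); arXiv:0803.0882.

8.~\textit{M.\,P.\,Kharlamov and A.\,Yu.\,Savushkin}, Geometrical approach
to separation of variables in mechanical systems, arXiv:1211.5478.

9.~\textit{E.\,T.\,Whittaker and G.\,N.\,Watson}, A Course of Modern
Analysis, 4th ed. (Cambridge Univ. Press, 1927).

\end{document}
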